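\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oQ}{\overline{\mathbb{Q}}}
\newcommand{\Ga}{\mathbb{G}_{a}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\DeclareMathOperator{\td}{tr.deg.}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A Schanuel property for exponentiation on the algebraic numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mantova showed that the algebraic numbers carry a surjective exponential
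function with cyclic kernel whose graph meets every absolutely free variety.
His construction gives up the Schanuel Property.

We construct an exponentially-algebraically closed exponential function on
the algebraic numbers, commuting with complex conjugation, for which every
instance of the Schanuel Property holds modulo a finite-dimensional vector
space. The dimension of this space can tend to infinity arbitrarily slowly
with the complexity of the instance, which is best possible. This result and
Mantova's theorem are the two ends of a single statement, covering all
possible lower bounds of Schanuel type. The proof replaces transcendence
degree with the $p$-adic valuations of Galois conjugates.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Zilber2005} Zilber proposed a list of axioms for complex
exponentiation, whose models are now called pseudoexponential fields. Two of
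the axioms govern the \emph{exponential points} $(z,E(z))$, where
$z=(z_1,\dots,z_n)$, on the subvarieties of $G^n=\Ga^n\times\Gm^n$. The Strong
Exponential-algebraic Closure provides generic exponential points on the
varieties that are large enough, namely the absolutely free and rotund ones.
The Schanuel Property restricts the exponential points on the small ones. It
has one instance for each Zariski-closed set $X\subset G^n$ defined over $\Q$
with $\dim X<n$:
\begin{equation}\label{eq:SP}
(z,E(z))\in X\ \Longrightarrow\ z_1,\dots,z_n\text{ are linearly dependent over }\Q.
\end{equation}

Answering a question of Kirby, Mantova \cite{Mantova2015} proved that a
closure property can be obtained with no transcendental numbers at all. He
built a surjective homomorphism $E:\oQ\to\oQ^*$, with infinite cyclic kernel,
whose exponential points are Zariski-dense in every absolutely free variety.
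That function does not distinguish large varieties from small ones: even an
absolutely free curve in $G^n$ has exponential points with $z$ linearly
independent from any given finite set.

We prove that the distinction can be kept on $\oQ$, and that each instance of
\eqref{eq:SP} can be made true modulo a finite-dimensional space. In order to
include Mantova's theorem in the same statement, we replace the bound $n$ in
the Schanuel Property with a function $f(n)$.

Call $f:\N\to\N$ \emph{admissible} if it is non-decreasing, $f(0)=0$,
$f(1)=1$ and $f(a+b)\le f(a)+f(b)$ for all $a,b$. We regard $\oQ$ as a
subfield of $\C$, and write $x_1,\dots,x_n,y_1,\dots,y_n$ for the coordinates
of $G^n$. Varieties are absolutely irreducible, and they are defined over
$\oQ$ unless we say otherwise. Given a variety $V\subset G^n$ and a linear
subspace $M\subset\C^n$, let $\rho_V(M)$ be the dimension over $\C(V)$ of the
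span of the differential forms
\begin{equation}\label{eq:forms}
\sum_i m_i\,dx_i,\qquad \sum_i m_i\frac{dy_i}{y_i}\qquad(m\in M)
\end{equation}
on $V$. We call $V$ \emph{$f$-rotund} if $\rho_V(M)\ge f(\dim M)$ for all $M$.
If $V$ is defined over a number field $k$, we call a point of $V$
\emph{$d$-generic over $k$} if every polynomial in $k[x,y]$ of degree at most
$d$ that vanishes at the point vanishes on $V$.

\begin{thm}\label{thm:main}
Let $f$ be admissible, and let $g:\N\to\N$ tend to infinity. There is a
function $E:\oQ\to\oQ^*$ with the following properties.
\begin{enumerate}
\item $E(z+z')=E(z)E(z')$ and $E(\bar z)=\overline{E(z)}$ for all
$z,z'\in\oQ$.
\item The kernel of $E$ is $\omega\Z$, with $\omega\ne0$ purely imaginary.
\item $E$ is surjective.
\item Let $V\subset G^n$ be an absolutely free $f$-rotund variety, defined
over a number field $k$, and let $d\ge1$. The exponential points of $V$ that
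are $d$-generic over $k$ are dense in $V(\C)$ for the Euclidean topology.
\item Let $V\subset G^n$ be a variety that is not absolutely free, or not
$f$-rotund. There is a finite-dimensional $\Q$-subspace $L\subset\oQ$ such
that $z_1,\dots,z_n$ are $\Q$-linearly dependent modulo $L$ whenever
$(z,E(z))\in V$.
\item For each $d\ge1$ there is a $\Q$-subspace $L_d\subset\oQ$ with
$\dim L_d\le g(d)$ such that the following holds. Let $n\le d$, and let
$X\subset G^n$ be defined by rational polynomials of degree at most $d$, with
$\dim X<f(n)$. Then $z_1,\dots,z_n$ are $\Q$-linearly dependent modulo $L_d$
whenever $(z,E(z))\in X$.
\end{enumerate}
\end{thm}

The smallest admissible function is $f(n)=\min(n,1)$. For this choice every
absolutely free variety is $f$-rotund (Corollary~\ref{cor:rotund}), and we
recover the theorem of \cite{Mantova2015}, now with Euclidean density and with
complex conjugation as an automorphism.

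The largest one is $f(n)=n$, for which $f$-rotund means rotund in Zilber's
sense. By (4) and (5), the varieties having exponential points linearly
independent from every finite set are then exactly the absolutely free rotund
ones. Moreover, (6) is the Schanuel Property modulo $L_d$. Since $g$ may vanish
on any initial segment, we obtain the following.

\begin{cor}\label{cor:finite}
Any finitely many instances of \eqref{eq:SP} hold, without exceptions, for some
$E:\oQ\to\oQ^*$ that satisfies \textup{(1)--(5)} with $f(n)=n$.
\end{cor}

The theorem is sharp in three respects (Proposition~\ref{prop:sharp}). The
dimension of $L_d$ must tend to infinity. The admissible functions are all the
possible optimal bounds with $f(1)=1$. Finally, $\oQ_E$ can have no
non-trivial automorphism other than conjugation. We do not obtain a uniform
version of (5), with finitely many linear relations; see
Remark~\ref{rem:uniform}.

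Section~\ref{sec:cons} recalls Zilber's axioms and builds $E$. The inductive
scheme is that of \cite{KirbyFP,Mantova2015}, and the idea of carrying an
involution along it comes from \cite{MantovaInv}. The new ingredient is the
condition preserved by the induction, which asks that the $p$-adic valuations
of the conjugates of the chosen points do not lie on few hyperplanes. Reading
dimension from valuations goes back to Bieri and Groves \cite{BG}. In
Section~\ref{sec:points} we show that the condition can be preserved for all
linear combinations of the coordinates at once, by compactness of $p$-adic
Grassmannians. This takes the place of Masser's specialisation theorem
\cite{Masser}, on which \cite{Mantova2015} relies.

\section{The construction}\label{sec:cons}

\subsection{Zilber's axioms}

We write $m\cdot x=\sum m_ix_i$ and, for $m\in\Z^n$, $y^m=\prod y_i^{m_i}$. An
integer matrix $A$ with $n$ columns defines a map $(x,y)\mapsto(Ax,y^A)$ on
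$G^n$, and $A\cdot V$ denotes the closure of the image of $V$.

\begin{defn}
A variety $V\subset G^n$ is \emph{absolutely additively free} if $m\cdot x$ is
non-constant on $V$ for every non-zero $m\in\Z^n$. It is \emph{absolutely
multiplicatively free} if the same holds for $y^m$, and \emph{absolutely free}
if it has both properties. It is \emph{rotund} if $\dim A\cdot V\ge\rk A$ for
every integer matrix $A$.
\end{defn}

A countable pseudoexponential field is a countable algebraically closed field
$K$ of characteristic $0$, with a surjective homomorphism $E:K\to K^*$ having
infinite cyclic kernel, that satisfies the next two axioms.
\begin{enumerate}
\item[(SP)] All the instances of \eqref{eq:SP} hold.
\item[(SEC)] Every absolutely free rotund variety over $K$ has an exponential
point generic over any given finitely generated field of definition.
\end{enumerate}
Zilber's last axiom, the Countable Closure Property, is automatic for
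countable fields. Kirby \cite{KirbyNote} showed that, given the other axioms,
(SEC) can be replaced with a weaker statement.
\begin{enumerate}
\item[(FEC)] Every absolutely free rotund variety over $K$ has an exponential
point $(z,E(z))$ with $z$ linearly independent over $\Q$ modulo the span of any
given finite set.
\end{enumerate}
For $f(n)=n$, part (4) of Theorem~\ref{thm:main} with $d=1$ implies (FEC).
Corollary~\ref{cor:finite} therefore says that this list of axioms has a model
on $\oQ$ as soon as (SP) is cut down to finitely many instances.

\subsection{Rotundity for $\oQ_E$}

The definition of $f$-rotundity involves all complex subspaces, because our
compactness argument produces irrational ones. The link with rational
subspaces is Ax's theorem \cite[Theorem~3]{Ax}, which reads as follows. Let
$\Delta$ be a set of derivations of a field of characteristic $0$, with field
of constants $C$. Suppose that $D\ell_i=Dy_i/y_i$ for all $D\in\Delta$, and
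that $\ell_1,\dots,\ell_n$ are $\Q$-linearly independent modulo $C$. Then
\[
\td\bigl(C(\ell,y)/C\bigr)\ge n+\rk(D\ell_i)_{D,i}.
\]
We use it in a familiar way; compare \cite{Zilber2002}, and the formula for the
dimension of an amoeba in \cite{DRY}. We write $\langle R\rangle$ for the
linear span of a set of vectors $R$.

\begin{prop}\label{prop:ax}
Let $V\subset G^n$ be a variety and $M\subset\C^n$ a subspace. There is a
linearly independent set $R\subset\Z^n$ such that
\[
\tau+\dim\bigl((M+\langle R\rangle)/\langle R\rangle\bigr)\le\rho_V(M),
\]
where $\tau$ is the transcendence degree over $\C$ of the functions $m\cdot x$,
for $m\in M$, together with $y^m$, for $m\in R$, on $V$.
\end{prop}

\begin{proof}
Let $F=\C(V)$, and let $\Delta$ be the $F$-space of the derivations of $F$ over
$\C$ annihilated by the forms \eqref{eq:forms}. Then
$\dim\Delta=\dim V-\rho_V(M)$. These derivations act as vector fields on the
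meromorphic functions on a small ball in the smooth locus of $V(\C)$. Let $C$
be their field of constants there, and choose logarithms $\ell_i$ of the $y_i$
on the ball. Let $R$ be a basis of the lattice
$\{m\in\Z^n: m\cdot\ell\in C\}$.

The field $C$ contains $m\cdot x$ for $m\in M$, $y^m$ for $m\in R$, and
$m\cdot\ell$ for $m\in M+\langle R\rangle$. Hence
\[
\td\bigl(CF(\ell)/C\bigr)\le(\dim V-\tau)+\bigl(n-\dim(M+\langle R\rangle)\bigr).
\]
Put $r=\rk(D\ell_i)$. Ax's theorem, applied to $n-|R|$ of the $\ell_i$ that are
independent modulo $C$, gives $\td(C(\ell,y)/C)\ge n-|R|+r$. The elements of
$\Delta$ that kill all the $y_i$ provide $\dim\Delta-r$ linearly independent
derivations of $CF(\ell)$ over $C(\ell,y)$. Therefore
\[
\td\bigl(CF(\ell)/C\bigr)\ge n-|R|+\dim V-\rho_V(M).
\]
Comparing the two bounds gives the result.
\end{proof}

\begin{cor}\label{cor:rotund}
Let $V$ and $V'$ be varieties in $G^n$ and $G^{n'}$.
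\begin{enumerate}
\item[(a)] If $V$ is absolutely free, then $\rho_V(M)\ge1$ for all $M\ne0$.
\item[(b)] $V$ is rotund if and only if $\rho_V(M)\ge\dim M$ for all $M$.
\item[(c)] If $f$ is admissible and $V,V'$ are $f$-rotund, so is $V\times V'$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $R$ and $\tau$ as in Proposition~\ref{prop:ax}.

(a) If $\rho_V(M)=0$, then $M\subset\langle R\rangle$ and $y^m$ is constant for
all $m\in R$. By freeness $R$ is empty, so $M=0$.

(b) If $M$ is spanned by the rows of an integer matrix $A$, then
$\rho_V(M)=\dim A\cdot V$. This gives one implication. Suppose that $V$ is
rotund. The functions $m\cdot x$ and $y^m$, for $m\in R$, have transcendence
degree at least $|R|$. They lie in the field generated by the functions
defining $\tau$ and by $|R|-\dim(M\cap\langle R\rangle)$ further linear forms.
Thus $\tau\ge\dim(M\cap\langle R\rangle)$, and so $\rho_V(M)\ge\dim M$.

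(c) Given $M\subset\C^n\oplus\C^{n'}$, let $M_1$ be its intersection with the
first summand and $M_2$ its projection to the second. Then
\[
\rho_{V\times V'}(M)\ge\rho_V(M_1)+\rho_{V'}(M_2)\ge f(\dim M_1)+f(\dim M_2)\ge f(\dim M).\qedhere
\]
\end{proof}

Note also that $f$-rotundity makes sense over any field isomorphic to $\C$, and
that it is preserved by field isomorphisms. In particular it passes from $V$ to
its complex conjugate $\bar V$. It also passes to $V^\sigma$, for any embedding
$\sigma$ into $\oQ_p$ of a number field defining $V$, since $\sigma$ extends to
an isomorphism $\C\to\oQ_p$.

\subsection{The induction}

From now on $f$ and $g$ are fixed. For each prime $p$ we fix an embedding
$\iota_p:\oQ\to\oQ_p$. We denote by $v$ the valuation of $\oQ_p$ with $v(p)=1$,
and we view its values, which are rational numbers, as elements of $\Q_p$.

A \emph{hyperplane} of $\Q_p^e$ is the zero set of a non-zero polynomial of
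degree at most $1$. The empty set thus counts as a hyperplane, and it is the
only one when $e=0$. Given a subspace $U\subset\Q_p^l$, a \emph{test from $U$}
is a $\Q_p$-valued function on $G^l(\oQ_p)$ of one of the two forms
\[
v(u\cdot x),\qquad u\cdot v(y)=\sum_i u_i\,v(y_i)\qquad(u\in U).
\]
The first is only defined where $u\cdot x\ne0$. The \emph{values} of $e$ tests
on a set are the vectors of $\Q_p^e$ obtained at the points of the set where
all $e$ tests are defined.

\begin{defn}\label{def:spread}
Let $k$ be a number field and $N\ge1$. A point $Q\in G^l(\oQ)$ is
\emph{$N$-spread over $k$} if the following holds. For every prime $p\le N$ and
every subspace $U\subset\Q_p^l$ of dimension $r\le N$, there are $f(r)$ tests
from $U$ whose values on
\[
\{\sigma Q\ :\ \sigma:\oQ\to\oQ_p,\ \sigma|_k=\iota_p|_k\}
\]
cannot be covered by $4^{N-r}N$ hyperplanes.
\end{defn}

For $U=0$ the condition only says that this set is non-empty. Hence the empty
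tuple is always $N$-spread. Proposition~\ref{prop:avoid} below attaches to each
$d\ge1$ a number $N(d)\ge d$, such that being $N(d)$-spread is enough to avoid
the sets $X$ of Theorem~\ref{thm:main}(6).

We make a list of tasks, indexed by $s\in\N$. Task $0$ is the creation of the
kernel. The other tasks enumerate:
\begin{itemize}
\item the numbers $a\in\oQ$ that are real or purely imaginary;
\item the numbers $b\in\oQ^*$ that are positive or of modulus $1$;
\item the quadruples $(V,K,d,W)$, where $V\subset G^n$ is an absolutely free
$f$-rotund variety defined over the number field $K$, $d\ge1$, and $W$ is a
non-empty member of a countable basis for the Euclidean topology of the smooth
locus of $V(\C)$.
\end{itemize}
Put $n_s=2n$ if task $s$ is a quadruple, and $n_s=1$ otherwise. Let $s(d)$ be
the largest $s\le d$ such that $n_0+\dots+n_{s-1}\le g(d)$. Since $g$ tends to
infinity, so does $s(d)$.

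Before step $s$ we shall have a number field $k_s$, containing $i$ and stable
under conjugation, and points $P_0,\dots,P_{s-1}$ with coordinates in $k_s$.
Each $P_j$ is either a point of $G^{n_j}$ or the empty tuple. We require the
following.
\begin{enumerate}
\item[(I1)] The additive coordinates of $P_0,\dots,P_{s-1}$ form a basis of a
$\Q$-space $D_s$, stable under conjugation.
\item[(I2)] The $P_j$ are exponential points for a homomorphism
$E_s:D_s\to\oQ^*$ that commutes with conjugation. If $s\ge1$, its kernel is
$\omega\Z$ and its image contains all roots of unity.
\item[(I3)] For each of the finitely many $d$ with $s(d)\le s$, the tuple
$(P_{s(d)},\dots,P_{s-1})$ is $N(d)$-spread over $k_{s(d)}$.
\end{enumerate}

We start from $k_0=\Q(i)$ and $D_0=0$. At step $s$ we first enlarge $k_s$ to a
number field $k$, stable under conjugation, that contains $a$, $b$ or $K$
according to the task. Then $k=k'(i)$, where $k'=k\cap\R$. We define a variety
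$Y\subset G^{n_s}$ over $k$ and a set $O\subset Y(\C)$ as follows.
\begin{enumerate}
\item[(i)] For the kernel, $Y=\Ga\times\{1\}$, and $O$ is given by $x\in i\R$.
\item[(ii)] For $a\notin D_s$, $Y=\{a\}\times\Gm$. The set $O$ is given by
$y>0$ if $a$ is real, and by $|y|=1$ if $a$ is purely imaginary.
\item[(iii)] For $b\notin E_s(D_s)$, $Y=\Ga\times\{b\}$. The set $O$ is given
by $x\in\R$ if $b>0$, and by $x\in i\R$ if $|b|=1$.
\item[(iv)] For $(V,K,d,W)$, $Y=V\times\bar V$ and
$O=\{(P,\bar P):P\in W\}$.
\end{enumerate}
If $a\in D_s$ or $b\in E_s(D_s)$, we let $P_s$ be empty and change nothing.

In all four cases $Y$ is $f$-rotund, either because $f(1)=1$ or by
Corollary~\ref{cor:rotund}(c). Moreover, $Y$ has a model over $k'$ for which
$O$ is a non-empty open set of smooth real points. This model is the affine
line, $\Gm$, the unit circle, or the Weil restriction of $V$ from $k$ to $k'$.
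By Proposition~\ref{prop:good}, there is an algebraic point
$P_s=(\alpha,\beta)\in O$ such that:
\begin{enumerate}
\item[(a)] $(P_{s(d')},\dots,P_s)$ is $N(d')$-spread over $k_{s(d')}$ whenever
$s(d')\le s$;
\item[(b)] $P_s$ is a $d$-generic point of $Y$ over $k$, where we take $d=1$ in
cases (i)--(iii);
\item[(c)] in cases (ii) and (iv), the coordinates of $\beta$ are
multiplicatively independent modulo $k^*$.
\end{enumerate}
We put $k_{s+1}=k(P_s)$, and we define
\[
E_{s+1}\Bigl(z+\sum_j r_j\alpha_j\Bigr)=E_s(z)\prod_j\beta_j^{r_j}
\qquad(z\in D_s,\ r_j\in\Q).
\]
Here each $r\mapsto\beta_j^r$ is a homomorphism $\Q\to\oQ^*$ sending $1$ to
$\beta_j$. In case (i) we set $\omega=\alpha$ and use $r\mapsto e^{2\pi ir}$.
In cases (ii) and (iii) we use the positive roots of $\beta$ if $\alpha$ is
real, and any coherent system of roots otherwise. In case (iv) we choose the
roots freely for the factor $V$, and take their conjugates for $\bar V$.

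\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check that (I1)--(I3) are preserved. The coordinates of $\alpha$ are
linearly independent modulo $D_s$. In case (ii) this is an assumption. In the
other cases it follows from (b), because $Y$ is absolutely additively free and
$D_s\subset k$. Thus $E_{s+1}$ is well defined.

For $s\ge1$, the coordinates of $\beta$ are multiplicatively independent modulo
$E_s(D_s)$. In case (iii) this holds because $E_s(D_s)$ is divisible and
contains all roots of unity. In cases (ii) and (iv) it follows from (c),
because every element of $E_s(D_s)$ has a power in $k^*$. So the kernel remains
$\omega\Z$.

By the choice of $O$ and of the roots, $k_{s+1}$ and $D_{s+1}$ are stable under
conjugation, and $E_{s+1}$ commutes with it. Condition (I3) follows from (a)
when $s(d)\le s$, and concerns the empty tuple when $s(d)=s+1$.

Let $E=\bigcup_sE_s$. Taking real and imaginary parts, we see that the tasks of
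type (ii) make $E$ total. In particular $\bigcup_sk_s=\oQ$. By the polar
decomposition, the tasks of type (iii) make $E$ surjective. This proves
(1)--(3). The tasks of type (iv) give (4), since the smooth locus is dense in
$V(\C)$.

Put $L_d=D_{s(d)}$, so that $\dim L_d\le g(d)$. Suppose that $z_1,\dots,z_n$
are linearly independent modulo $L_d$. Take $s\ge s(d)$ with $z\in D_s^n$, and
write $Q=(\alpha,\beta)$ for the tuple $(P_{s(d)},\dots,P_{s-1})$. Then
$z=\gamma+A\alpha$, where $\gamma\in L_d^n$ and $A$ is a rational matrix of
rank $n$. For a suitable integer $\nu\ge1$, the matrix $\nu A$ is integral and
$E(z)^\nu\beta^{-\nu A}=E(\gamma)^\nu$ has its coordinates in $k_{s(d)}$. So
$(z,E(z))$ is derived from $Q$ over $k_{s(d)}$, in the sense of
Definition~\ref{def:derived}. By (I3) and Proposition~\ref{prop:avoid}(a), it
lies on no set $X$ as in (6). This proves (6).

Suppose that $V$ is not $f$-rotund. Choose $d$ so large that $V$ is defined
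over $k_{s(d)}$ and that $N(d)$ is at least the number $N_V$ of
Proposition~\ref{prop:avoid}(b). The same argument gives (5) with $L=L_d$.
Suppose finally that $V$ is not absolutely free. Then $m\cdot x=c$ or
$y^m=E(c)$ holds on $V$, for some non-zero $m\in\Z^n$ and some $c\in\oQ$. We
can take $L=\Q c+\Q\omega$.
\end{proof}

\subsubsection*{Sharpness}

Given a homomorphism $E:\oQ\to\oQ^*$, let $f_E(n)$ be the least dimension of a
variety in $G^n$ that has, for every finite-dimensional $\Q$-subspace
$L\subset\oQ$, an exponential point with $z$ linearly independent modulo $L$.
This is the optimal bound of Schanuel type satisfied by $E$.

\begin{prop}\label{prop:sharp}
Let $E:\oQ\to\oQ^*$ be a homomorphism.
\begin{enumerate}
\item[(a)] If $f_E(1)=1$, then $f_E$ is admissible. For the function of
Theorem~\ref{thm:main} we have $f_E=f$.
\item[(b)] If the spaces $L_d$ satisfy the conclusion of
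Theorem~\ref{thm:main}\textup{(6)}, then $\dim L_d\to\infty$.
\item[(c)] If $E$ satisfies \textup{(1)--(3)}, the only automorphisms of
$\oQ_E$ are the identity and complex conjugation.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Taking projections and products of varieties shows that $f_E$ is
non-decreasing and subadditive. For the function of the theorem, (5) gives
$f_E\ge f$, because $\rho_V(\C^n)=\dim V$. Conversely, put $e=f(n)$ and let $V$
be parametrised by
\[
x_j=t_1^j+\dots+t_e^j,\qquad y_j=t_1+j\qquad(1\le j\le n).
\]
Then $V$ is absolutely free and $\dim V\le e$. If $\dim M=r$, the polynomials
$\sum_jjm_jt^{j-1}$ with $m\in M$ form a space of dimension $r$. Evaluating
them at $t_1,\dots,t_e$, we see that the forms $m\cdot dx$ have rank
$\min(r,e)\ge f(r)$. So $V$ is $f$-rotund, and (4) gives $f_E(n)\le e$.

(b) If $z$ and $E(z)$ have degree at most $d$ over $\Q$, their minimal
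polynomials define a finite set $X\subset G^1$. Hence $z\in L_d$. Every
algebraic number therefore lies in $L_d$ for all large $d$.

(c) An automorphism $\sigma$ sends $\omega$ to $\pm\omega$. After composing
with conjugation if necessary, we may assume that $\sigma\omega=\omega$. The
fixed field $K$ of $\sigma$ then contains all roots of unity. If $E(z)\in K$,
then $\sigma z=z+m\omega$ with $m\in\Z$, and $m=0$ because the orbit of $z$ is
finite. Thus $K^*=E(K)$ is divisible, and by Kummer theory $K$ has no proper
cyclic extension. All finite extensions of $K$ are cyclic, so $K=\oQ$.
\end{proof}

The two ends of the theorem already behave very differently on curves.

\begin{cor}\label{cor:curves}
Let $E$ be as in Theorem~\ref{thm:main}, with $f(2)=2$. An absolutely free
curve $V\subset G^n$ has infinitely many exponential points if and only if
$n=1$.
\end{cor}

\begin{proof}
For $n=1$ we use (4). For $n\ge2$ the curve is not $f$-rotund. By (5), there is
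a number field $k$ defining $V$ such that each exponential point $P$ of $V$
satisfies an equation $m\cdot x=c$, with $0\ne m\in\Z^n$ and $c\in k$. As
$m\cdot x$ is not constant on $V$, we have $[k(P):k]\le\deg V$. As in the proof
of Proposition~\ref{prop:sharp}(b), the additive coordinates of all these
points lie in a single $L_d$. Their multiplicative coordinates then lie in the
finite-rank group $E(L_d)$.

The projection of $V$ to $\Gm^n$ has finite fibres, and its closure is a curve
that is not a translate of a subtorus. By Laurent's theorem \cite{Laurent},
such a curve meets a finite-rank subgroup in a finite set.
\end{proof}

\section{Points with spread conjugates}\label{sec:points}

It remains to show that spread points avoid small varieties, and that the
points $P_s$ exist. The first fact rests on the observation that a vanishing
sum has two terms with the same valuation.

\begin{defn}\label{def:derived}
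Let $Q=(\alpha,\beta)\in G^l(\oQ)$. A point $(z,w)\in G^n(\oQ)$ is
\emph{derived from $Q$ over $k$} if there are a rational $n\times l$ matrix $A$
of rank $n$ and an integer $\nu\ge1$, with $\nu A$ integral, such that
\[
z-A\alpha\in k^n,\qquad w^\nu\beta^{-\nu A}\in(k^*)^n.
\]
\end{defn}

\begin{prop}\label{prop:avoid}
\textup{(a)} For each $d\ge1$ there is $N(d)\ge d$ with the following property.
If $Q$ is $N(d)$-spread over a number field $k$, then no point derived from $Q$
over $k$ lies on a set $X$ as in Theorem~\ref{thm:main}\textup{(6)}.

\textup{(b)} For each variety $V\subset G^n$ that is not $f$-rotund there is
$N_V$ with the following property. If $V$ is defined over a number field $k$,
and $Q$ is $N$-spread over $k$ with $N\ge N_V$, then no point derived from $Q$
over $k$ lies on $V$.
\end{prop}

\begin{proof}
In both cases we choose a prime $p$, a closed set $Z\subset G^n$ over $\oQ_p$,
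a subspace $M\subset\Q_p^n$, a finite set $R\subset\Z^n$ and an integer
$\tau\ge0$, with two properties. First, the functions $m\cdot x$ ($m\in M$) and
$y^m$ ($m\in R$) have transcendence degree at most $\tau$ on each component of
$Z$. Second,
\begin{equation}\label{eq:small}
\tau+\dim\bigl((M+\langle R\rangle)/\langle R\rangle\bigr)<e:=f(\dim M).
\end{equation}

In case (a) we take $p=2$, $Z=X$, $M=\Q_2^n$ and $\tau=f(n)-1$, with $R$ the
standard basis.

In case (b) there is a subspace $M_0\subset\C^n$ with
$\rho_V(M_0)<f(\dim M_0)$. For subspaces of a given dimension, this inequality
is expressed by the vanishing of minors at all smooth points of $V(\oQ)$. It is
thus a closed condition defined over $\oQ$, and we may assume that $M_0$ is
defined over a number field. Let $p$ split completely in that field, and let
$M$ be the space of $\Q_p$-points of $\iota_pM_0$. We take $Z=\iota_pV$, with
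$R$ and $\tau$ given by Proposition~\ref{prop:ax} for $M_0$.

Consider any $e$ functions on $Z(\oQ_p)$, each of one of the forms
\begin{equation}\label{eq:shifted}
v(m\cdot x+c),\qquad m\cdot v(y)+c'\qquad(m\in M,\ c\in\oQ_p,\ c'\in\Q_p).
\end{equation}
We claim that their values are covered by $N_0$ hyperplanes, where $N_0$ is
bounded. Here and below, ``bounded'' means bounded in terms of $n$, $R$ and the
degrees of the equations of $Z$.

Let $h_1,\dots,h_q$, with $q\le n+|R|$, list the monomials $y^m$ for $m\in R$
and the affine forms $m\cdot x+c$ occurring in the given functions. Any
$\tau+1$ of them map $Z$ into a closed set of dimension at most $\tau$, whose
degree is bounded by B\'ezout's inequality. So they satisfy on $Z$ a non-zero
polynomial equation of bounded degree. At a point where no $h_i$ vanishes, two
terms of this equation have the same valuation. Thus the vector $v(h)$
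satisfies one of a bounded number of non-trivial affine equations in those
$\tau+1$ coordinates.

Choosing one such equation for every set of $\tau+1$ coordinates defines an
affine subspace of $\Q_p^q$. It has dimension at most $\tau$, since it does not
project onto any $\tau+1$ coordinates. Hence $v(h)$ lies in one of boundedly
many affine subspaces of dimension at most $\tau$. Our $e$ functions are affine
in $v(h)$ and in $\dim((M+\langle R\rangle)/\langle R\rangle)$ further
quantities $m\cdot v(y)$. The claim now follows from \eqref{eq:small}.

Suppose that $(z,w)$ lies on $X$, respectively on $V$, and is derived from
$Q=(\alpha,\beta)$ over $k$ by means of a matrix $A$. The space
$U=\{mA:m\in M\}$ has the same dimension as $M$. If $\sigma:\oQ\to\oQ_p$ agrees
with $\iota_p$ on $k$, then $(\sigma z,\sigma w)\in Z$, and
\[
(mA)\cdot\sigma\alpha=m\cdot\sigma z+c,\qquad
(mA)\cdot v(\sigma\beta)=m\cdot v(\sigma w)+c',
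\]
where $c$ and $c'$ do not depend on $\sigma$. So every test from $U$, evaluated
at $\sigma Q$, is a function \eqref{eq:shifted} evaluated at
$(\sigma z,\sigma w)$. By the claim, $Q$ is not $N$-spread over $k$ for any
$N\ge\max(p,n,N_0)$. This maximum is bounded in terms of $d$ in case (a), and
it depends only on $V$ in case (b).
\end{proof}

To produce spread points we need a converse: independent logarithmic forms give
independent valuations, even when the coefficients are irrational. The relation
between such forms and tropicalisation, through the weight filtration, is known
(see for example \cite{Mikami}). We prove the version that we need.

\begin{prop}\label{prop:residue}
Let $Y$ be a variety over $\oQ_p$, let $h_1,\dots,h_q$ be non-zero rational
functions on $Y$, and let $B$ be an $e\times q$ matrix over $\Q_p$. Suppose
that the forms $\theta_j=\sum_iB_{ji}\,dh_i/h_i$, for $1\le j\le e$, are
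linearly independent over the function field of $Y$. Then the vectors
$B\,v(h(P))$, where $P$ ranges over the points of $Y(\oQ_p)$ at which all $h_i$
are regular and non-zero, cannot be covered by finitely many hyperplanes of
$\Q_p^e$.
\end{prop}

\begin{proof}
The case $e=0$ is trivial. After shrinking $Y$, we may assume that the $h_i$
are invertible on $Y$, and that $Y$ is the complement of a simple normal
crossings divisor in a smooth projective variety. Then
$\theta=\theta_1\wedge\dots\wedge\theta_e$ is a non-zero global $e$-form with
logarithmic poles along that divisor.

We claim that some $e$-fold residue of $\theta$ is non-zero. This is an
algebraic statement, so we may identify $\oQ_p$ with $\C$ while proving it. We
use three facts from \cite[\S\S2.3, 3.1, 3.2]{Deligne}:
\begin{itemize}
\item global logarithmic $e$-forms inject into $H^e(Y,\C)$;
\item if all $e$-fold residues of such a form vanish, then its class lies in
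the step $W_{2e-1}$ of the weight filtration;
\item pull-back maps are strictly compatible with the weight filtrations.
\end{itemize}
The class of $\theta$ is non-zero by the first fact. It is pulled back along
$h$ from $H^e(\Gm^q,\C)$, which is pure of weight $2e$. By the third fact it is
not in $W_{2e-1}$, and the second fact proves the claim.

So there is a point $\xi$, lying on exactly $e$ boundary components, at which
the residue is non-zero. Let $t_1,\dots,t_e$ be local equations of these
components, and write $h_i=\varepsilon_i\prod_jt_j^{a_{ij}}$ with
$\varepsilon_i$ a unit at $\xi$. The residue is $\pm\det(Ba)$, where
$a=(a_{ij})$, so $Ba$ is invertible.

By the implicit function theorem over a finite extension of $\Q_p$, for all
large enough integers $\nu_1,\dots,\nu_e$ there is $P\in Y(\oQ_p)$ near $\xi$
with $t_j(P)=p^{\nu_j}$ and $v(\varepsilon_i(P))=v(\varepsilon_i(\xi))$. Then
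$B\,v(h(P))=B\,v(\varepsilon(\xi))+Ba\,\nu$. These vectors are Zariski-dense in
$\Q_p^e$.
\end{proof}

Next we show that the conjugates of one algebraic point can visit finitely many
prescribed $p$-adic open sets. We use Hilbert's irreducibility theorem with
weak approximation (\cite{Ekedahl}; see also \cite[Chapter~3]{Serre}), in the
following form. Let $K$ be a number field, $S$ a finite set of places of $K$,
and $\pi$ a finite \'etale map over $K$ from an absolutely irreducible variety
onto an open subset of $\mathbb{A}^m$. Then the points $t\in K^m$ for which
$\pi^{-1}(t)$ is a single Galois orbit over $K$ are dense in
$\prod_{w\in S}K_w^m$.

\begin{prop}\label{prop:approx}
Let $k'\subset\R$ be a number field and $k=k'(i)$. Let $Y$ be a variety of
positive dimension over $k'$, and $O$ a non-empty open set of smooth points of
$Y(\R)$. For finitely many indices $j$, let $\sigma_j:k\to\oQ_{p_j}$ be an
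embedding and $O_j\subset Y^{\sigma_j}(\oQ_{p_j})$ a non-empty open set for the
$p_j$-adic topology. The $\sigma_j$ need not be distinct.

There is an algebraic point $P\in O$ such that, for each $j$, some extension of
$\sigma_j$ to $\oQ$ sends $P$ into $O_j$.
\end{prop}

\begin{proof}
The sets $O$ and $O_j$ are Zariski-dense. We may therefore shrink $Y$ and
assume that there is a finite \'etale map $\pi$, over $k'$, from $Y$ onto an
open subset of $\mathbb{A}^m$. For each prime $p$ that occurs, let
$F_p\subset\oQ_p$ be a finite Galois extension of $\Q_p$ containing
$\sigma_j(k)$ and the coordinates of some point of $O_j$, for all $j$ with
$p_j=p$. By the inverse function theorem, $\pi^{\sigma_j}(O_j)$ contains a
non-empty open subset of $F_{p_j}^m$, and $\pi(O)$ is open in $\R^m$.

For each such $p$, choose a monic separable polynomial $H_p\in\Q_p[T]$ that
has, for each $j$ with $p_j=p$, a separate irreducible factor defining the
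extension $F_p$. By adding linear factors, we arrange that all $H_p$ have the
same odd degree. By weak approximation and Krasner's lemma, there is a monic
$H\in\Q[T]$ with $\Q_p[T]/(H)\cong\Q_p[T]/(H_p)$ for these $p$, and which is
Eisenstein at a further prime unramified in $k'$. Then $H$ is irreducible over
$k'$, and it has a real root $\eta$.

Put $K=k'(\eta)\subset\R$. Sending $\eta$ to a root of the $p_j$-adic factor of
$H$ that corresponds to $j$ defines an embedding $\lambda_j:K\to F_{p_j}$
extending $\sigma_j|_{k'}$. Its image is dense, and different indices $j$ give
different places of $K$. By Hilbert's theorem, there is $t\in K^m$ such that
$t\in\pi(O)$, $\lambda_jt\in\pi^{\sigma_j}(O_j)$ for all $j$, and $\pi^{-1}(t)$
is a single Galois orbit over $K$.

Let $P\in O$ lie above $t$. Every point of $Y^{\sigma_j}$ above $\lambda_jt$ is
the image of $P$ under an extension of $\lambda_j$ to $K(P)$, and one of these
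points is in $O_j$. Since $K(P)$ is real, we can extend further by
$i\mapsto\sigma_j(i)$, and then to $\oQ$.
\end{proof}

We can now prove the statement used at each step of the construction.

\begin{prop}\label{prop:good}
Let $k'\subset\R$ be a number field and $k=k'(i)$. Let $Y\subset G^n$, with
$n\ge1$, be an $f$-rotund variety over $k$, and let $O$ be a non-empty open set
of smooth real points of a model of $Y$ over $k'$. Let $d\ge1$. For finitely
many $j$, let $Q_j\in G^{l_j}(k)$ be $N_j$-spread over a subfield
$K_j\subset k$.

There is an algebraic point $P\in O$ such that:
\begin{enumerate}
\item[(a)] $(Q_j,P)$ is $N_j$-spread over $K_j$ for each $j$;
\item[(b)] $P$ is a $d$-generic point of $Y$ over $k$;
\item[(c)] if $Y$ is absolutely multiplicatively free, the multiplicative
coordinates of $P$ are multiplicatively independent modulo $k^*$.
\end{enumerate}
\end{prop}

\begin{proof}
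Given an embedding $\sigma:k\to\oQ_p$ and a non-empty open set
$O'\subset Y^\sigma(\oQ_p)$, we can require that some extension of $\sigma$
sends $P$ into $O'$. Call this a \emph{local condition}. Since
$\dim Y\ge f(n)\ge1$, Proposition~\ref{prop:approx} shows that any finitely
many local conditions can be met together. It is thus enough to deduce each of
(a), (b) and (c) from finitely many local conditions.

(a) Fix one of the triples $(Q_j,K_j,N_j)$, call it $(Q,K,N)$, and fix a prime
$p\le N$. Write $Q=(\alpha,\beta)\in G^l(k)$ and $C_r=4^{N-r}N$. Let $\Sigma$
be the finite set of the embeddings $k\to\oQ_p$ that agree with $\iota_p$ on
$K$, and put
\[
\Xi=\bigcup_{\sigma\in\Sigma}\{\sigma Q\}\times Y^\sigma(\oQ_p)\subset G^{l+n}(\oQ_p).
\]

\emph{Step 1: one subspace.} Let $U\subset\Q_p^l\oplus\Q_p^n$ have dimension
$r\le N$. We show that there are $f(r)$ tests from $U$ whose values on $\Xi$
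cannot be covered by $C_r$ hyperplanes.

Let $U_1=U\cap(\Q_p^l\oplus0)$, and put $r_1=\dim U_1$, $r_2=r-r_1$,
$e_1=f(r_1)$ and $e_2=f(r_2)$. Since $Q$ is $N$-spread over $K$, there is a
tuple $\phi$ of $e_1$ tests from $U_1$ whose values on
$\{\sigma Q:\sigma\in\Sigma\}$ cannot be covered by $C_{r_1}=4^{r_2}C_r$
hyperplanes.

Let $u_j=(c_j,m_j)$, for $1\le j\le r_2$, be a basis of a complement of $U_1$
in $U$. The vectors $m_j\in\Q_p^n$ are linearly independent. Each $Y^\sigma$ is
$f$-rotund, so we can select $e_2$ of the $2r_2$ forms
\[
m_j\cdot dx,\qquad m_j\cdot\frac{dy}{y}\qquad(1\le j\le r_2)
\]
that are linearly independent on $Y^\sigma$. The selection depends on $\sigma$,
but there are at most $4^{r_2}$ possibilities. Hence there is a subset
$\Sigma'\subset\Sigma$ on which the selection is constant, and such that the
vectors $\phi(\sigma Q)$, for $\sigma\in\Sigma'$, are defined and cannot be
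covered by $C_r$ hyperplanes.

Let $\psi$ be the corresponding tuple of $e_2$ tests from $U$. At a point
$(\sigma Q,(x,y))$ of $\Xi$, the tests attached to the forms $m_j\cdot dx$ and
$m_j\cdot dy/y$ take the values
\[
v(c_j\cdot\sigma\alpha+m_j\cdot x),\qquad c_j\cdot v(\sigma\beta)+m_j\cdot v(y).
\]
If $m_j\cdot dx$ is selected, the function $c_j\cdot\sigma\alpha+m_j\cdot x$ is
non-constant on $Y^\sigma$, and its logarithmic differential is a non-zero
multiple of $m_j\cdot dx$. We may therefore apply
Proposition~\ref{prop:residue} to these functions and to $y_1,\dots,y_n$. For
each $\sigma\in\Sigma'$, it shows that the values of $\psi$ on
$\{\sigma Q\}\times Y^\sigma(\oQ_p)$ cannot be covered by finitely many
hyperplanes.

Suppose that $C_r$ hyperplanes of $\Q_p^{e_1+e_2}$ cover the values of
$(\phi,\psi)$ on $\Xi$. For each $\sigma\in\Sigma'$, one of them must contain
the whole of $\{\phi(\sigma Q)\}\times\Q_p^{e_2}$. Such a hyperplane is the
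preimage of a hyperplane of $\Q_p^{e_1}$. So $C_r$ hyperplanes cover all the
$\phi(\sigma Q)$ with $\sigma\in\Sigma'$, which is a contradiction. Finally
$f(r)\le e_1+e_2$, and any $f(r)$ of the tests in $(\phi,\psi)$ have the
required property.

\emph{Step 2: all subspaces.} Keep $U$ and its $e=f(r)$ tests. The
$C_r$-tuples of hyperplanes of $\Q_p^e$ form the compact space
$\mathbb{P}^e(\Q_p)^{C_r}$. The relation between a vector and a tuple of
hyperplanes that covers it is closed. This has two consequences.
\begin{itemize}
\item There are finitely many points $(\sigma_\mu Q,\xi_\mu)\in\Xi$, with
$\xi_\mu\in Y^{\sigma_\mu}(\oQ_p)$, at which the values of the tests already
cannot be covered by $C_r$ hyperplanes.
\item This remains true after a small perturbation of those finitely many
values.
\end{itemize}
A test, where it is defined, is continuous as a function of the point and of
the vector $u$ together. A subspace close to $U$ contains vectors close to the
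ones that define our tests. Hence there are a neighbourhood $\mathcal{U}$ of
$U$ in the Grassmannian, and open neighbourhoods
$O_\mu\subset Y^{\sigma_\mu}(\oQ_p)$ of the $\xi_\mu$, with the following
property. For every $U'\in\mathcal{U}$ and all $\xi'_\mu\in O_\mu$, there are
$e$ tests from $U'$ whose values at the points $(\sigma_\mu Q,\xi'_\mu)$ cannot
be covered by $C_r$ hyperplanes.

Thus, if $P$ meets the local conditions $(\sigma_\mu,O_\mu)$, then $(Q,P)$
satisfies the requirement of Definition~\ref{def:spread} over $K$ for all
subspaces in $\mathcal{U}$. The Grassmannians of $\Q_p^{l+n}$ are compact, so
finitely many such neighbourhoods cover them. There are also finitely many
triples and primes to consider. Hence (a) follows from finitely many local
conditions.

(b) Fix an embedding $\sigma:k\to\oQ_2$. Let $h_1,\dots,h_q$ be a $k$-basis of
the functions on $Y$ given by polynomials of degree at most $d$. The functions
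$h_i^\sigma$ are linearly independent on $Y^\sigma$. So there are non-empty
open sets $O_1,\dots,O_q\subset Y^\sigma(\oQ_2)$ such that
$\det(h_i^\sigma(\xi_\mu))\ne0$ whenever $\xi_\mu\in O_\mu$ for all $\mu$. We
impose the local conditions $(\sigma,O_\mu)$. If $\sum c_ih_i(P)=0$ with
$c_i\in k$, then $\sum\sigma(c_i)h_i^\sigma$ vanishes at a point of each
$O_\mu$. Hence all $c_i$ are zero.

(c) Keep the same $\sigma$. For $0\ne m\in\Z^n$, the function $y^m$ is
non-constant on $Y^\sigma$, so it takes all but finitely many values in
$\oQ_2$. In particular $m\cdot v(y)$ is non-constant. There are therefore $n+1$
points of $Y^\sigma(\oQ_2)$ whose vectors $v(y)\in\Q^n$ are affinely
independent. We impose the local conditions given by neighbourhoods of these
points on which $v(y)$ is constant. If $y(P)^m\in k^*$, then $m\cdot v(y)$ has
the same value at all $n+1$ points, and so $m=0$.
\end{proof}

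\begin{rem}\label{rem:uniform}
In parts (5) and (6) of Theorem~\ref{thm:main}, as in the Schanuel Property
itself, the linear relation may depend on the point. We have not proved that it
can be taken from a finite list. In particular, beyond the case of curves
(Corollary~\ref{cor:curves}), we have not shown that for $f(n)=n$ the
exponential points of an absolutely free non-rotund variety fail to be
Zariski-dense. For complex exponentiation and for pseudoexponentiation,
uniformity of this kind is tied to Zilber's conjecture on intersections with
tori \cite{Zilber2002,KZ}. The proof of Theorem~\ref{thm:main} uses no case of
that conjecture.
\end{rem}

\end{document}
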